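\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{mthm*}{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\un}{\underline{n}}
\newcommand{\up}{\underline{p}}
\newcommand{\uq}{\underline{q}}
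\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\we}{we}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\RelCat}{RelCat}
\DeclareMathOperator{\Nerve}{Nerve}
\DeclareMathOperator{\colim}{colim}

\begin{document}
\title{Inner Horns Detect Fibrant Relative Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a relative category with the 2-out-of-3 property is fibrant in the Barwick--Kan model structure if and only if it has the 2-out-of-6 property and its doubly subdivided nerve is a quasi-category. We deduce that partial model categories and categories of cofibrant objects are fibrant. This extends Meier's theorem on fibration categories and answers a question of Meier and Ozornova. On the other hand, a cofibration category need not be fibrant, and fibrancy cannot be expressed by finitely many finite lifting conditions. The latter disproves a conjecture of Beke.
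\end{abstract}
\maketitle

\section{Introduction}
Every homotopy theory can be presented by a relative category, that is, by a category with a subcategory of weak equivalences containing all objects. Barwick and Kan made this precise in \cite{BK12}. They transferred Rezk's model structure for complete Segal spaces \cite{Rez01} to the category $\RelCat$ of relative categories along a functor $N_\xi$, which is built from a double subdivision $\xi$ of relative posets. Thus $\MM$ is fibrant if and only if $N_\xi\MM$ is a complete Segal space. This is hard to check directly, as it comprises Reedy fibrancy, the Segal condition and completeness.

Meier proved in \cite{Mei16} that fibration categories and their homotopically full subcategories are fibrant, and pointed out that a good description of the fibrant objects was missing. To our knowledge, his theorem has remained the best result on this problem. We give such a description for all relative categories with the 2-out-of-3 property. It involves only the zeroth row of $N_\xi\MM$, namely the simplicial set $E\MM$ with
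\[(E\MM)_n=\RelCat(\xi\check{\un},\MM).\]

\begin{mthm*}
Let $\MM$ be a relative category with the 2-out-of-3 property. Then $\MM$ is fibrant in the Barwick--Kan model structure if and only if it has the 2-out-of-6 property and $E\MM$ is a quasi-category.
\end{mthm*}

Filling an inner horn in $E\MM$ amounts to finding a suitable cone over a finite diagram in $\MM$, after replacing the diagram by a weakly equivalent one. We will see that these cones exist as soon as cones can be transported along natural transformations, which is a kind of Ore condition. This gives many fibrant objects.

\begin{thm*}
A relative category with the 2-out-of-6 property is fibrant in each of the following cases:
\begin{enumerate}
\item it is a partial model category, where the factorizations need not be functorial;
\item it has a 3-arrow calculus in the sense of Dwyer, Hirschhorn, Kan and Smith;
\item it has a calculus of left fractions or a calculus of right fractions;
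\item it is a cofibration category in which all objects are cofibrant;
\item it is a fibration category.
\end{enumerate}
The same holds for all homotopically full subcategories of these.
\end{thm*}

Case (5) is Meier's theorem. The proof given here needs neither his computation of homotopy limits over subdivided horns nor the results of \cite{LMG15} on the Segal condition. Case (1) answers \cite[Question 3]{MO15}, where a negative answer was expected. For a partial model category $\MM$ it was known that a Reedy fibrant replacement of its classifying diagram is a complete Segal space \cite{BK11b} and that $\we\MM$ is fibrant in the Thomason model structure \cite{MO15}. In case (4), fibrancy was known for the \emph{conjugate} model structure \cite{Mei16}, but not for the usual one.

There are three limits to these results. First, we give a cofibration category with six objects that is not fibrant, so the hypothesis in (4) cannot be dropped. Second, horns of all dimensions are needed, even if every morphism is a weak equivalence. This disproves the conjecture of Beke \cite[Section 3]{Bek10} that, for each $n$, finitely many lifting conditions between finitely presentable categories decide whether $\Ex^n\Nerve\CC$ is a Kan complex: it fails for $n=2$. Third, there are fibrant relative categories without the 2-out-of-3 property. Proposition \ref{General} is a necessary and sufficient condition that covers these as well, but it is less explicit than the Main Theorem.

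The description of horn fillers by cones is due to Meier and Ozornova \cite{MO15} and was adapted to relative categories in \cite{Mei16}. The functor $E$ was studied by Barwick and Kan in \cite{BK11a}. For a single subdivision, horn filling is governed by calculi of fractions; see \cite{LTW79} for categories and \cite{CKL} for marked quasi-categories.

The article is organized as follows. Section \ref{Background} fixes notation and states the results we use. Section \ref{Cones} introduces the transport of cones and verifies it in cases (1)--(5). In Section \ref{Fibrant}, we deduce fibrancy from a more detailed form of the Main Theorem, whose proof occupies Section \ref{Criterion}. Section \ref{Nonfibrant} contains the non-fibrant examples.

\section{Subdivision and Nerves of Relative Categories}\label{Background}
In this section, we recall the Barwick--Kan model structure and its relation to quasi-categories. Our notation mostly follows \cite{Mei16}. All categories are small, in a suitable universe.

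We write $\we\MM$ for the weak equivalences of a relative category $\MM$ and $\Ho(\MM)$ for the localization at them. The \emph{2-out-of-6 property} says that $f$, $g$ and $h$ are weak equivalences whenever $gf$ and $hg$ are. It implies the 2-out-of-3 property. It holds if $\MM$ is \emph{saturated}, i.e.\ if only weak equivalences become invertible in $\Ho(\MM)$. A full subcategory is \emph{homotopically full} if it contains every object that is weakly equivalent to one of its objects. A natural transformation is a weak equivalence if all its components are.

For a category $\CC$, let $\check{\CC}$ and $\widehat{\CC}$ be the relative categories whose weak equivalences are the identities and all morphisms, respectively. We denote by $\un$ the poset $\{0<\dots<n\}$. A \emph{face} of a poset is a non-empty finite totally ordered subset.

\begin{defi}
Let $\PP$ be a relative poset. The elements of its \emph{double subdivision} $\xi\PP$ are the non-empty chains
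\[A=\{A_0\subsetneq\dots\subsetneq A_m\}\]
of faces of $\PP$. We regard them as sets of faces and order them by inclusion. The map $\phi\colon\xi\PP\to\PP$ given by $\phi(A)=\min A_0$ is order-preserving, and $A\to B$ is a weak equivalence if $\phi(A)\to\phi(B)$ is one. Relative functors act on $\xi\PP$ by taking images.
\end{defi}

For a relative category $\MM$, we define a bisimplicial set and a simplicial set by
\[(N_\xi\MM)_{pq}=\RelCat(\xi(\check{\up}\times\widehat{\uq}),\MM)\qquad\text{and}\qquad E\MM=(N_\xi\MM)_{\bullet0}.\]
An edge of $E\MM$ from $x$ to $y$ is thus a zigzag
\begin{equation}\label{Edge}
x\xrightarrow{\sim}\bullet\xleftarrow{\sim}\bullet\longrightarrow\bullet\xleftarrow{\sim}y.
\end{equation}
Precomposition with $\phi$ defines a map $\iota\colon\Nerve\MM\to E\MM$. For a category $\CC$, we have $E\widehat{\CC}\cong\Ex^2\Nerve\CC$. By definition, this is a Kan complex if and only if $\CC$ is fibrant in the Thomason model structure \cite{Tho80}.

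Let $\PP$ be a poset and $K\subset\Nerve\PP$ a simplicial subset. We write $\xi K\subset\xi\check{\PP}$ for the full relative subposet of chains of faces lying in $K$. Each string $A\leq B\leq C$ in $\xi K$ lies in the subdivision of a single face, namely the largest member of $C$. Therefore maps $K\to E\MM$ are the same as relative functors $\xi K\to\MM$. In particular, $(N_\xi\MM)_{pq}$ is a subset of the set of maps $\Delta[p]\times\Delta[q]\to E\MM$.

In the Rezk model structure on bisimplicial sets, the cofibrations are the monomorphisms and the fibrant objects are the complete Segal spaces.

\begin{thm}[\cite{BK12}]
The category $\RelCat$ has a model structure whose weak equivalences and fibrations are created by $N_\xi$ from the Rezk model structure.
\end{thm}

An edge of a quasi-category $X$ is \emph{invertible} if it is so in the homotopy category of $X$. Let $\Gamma(X)$ be the bisimplicial set whose $p$-th column is the largest Kan complex in $X^{\Delta[p]}$. Invertibility in $X^{\Delta[p]}$ is detected objectwise \cite[Section 3.5]{Cis19}. So $\Gamma(X)_{pq}$ consists of the maps $\Delta[p]\times\Delta[q]\to X$ that send all \emph{vertical} edges $(a,b)\to(a,b')$ to invertible edges.

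\begin{thm}[{\cite[Section 4]{JT07}}]\label{JT}
The functor $Y\mapsto Y_{\bullet0}$ is a right Quillen equivalence from the Rezk model structure to the Joyal model structure. For every quasi-category $X$, the bisimplicial set $\Gamma(X)$ is a complete Segal space with zeroth row $X$.
\end{thm}

\section{Cones and Their Transport}\label{Cones}
Throughout this section, $\MM$ is a relative category with the 2-out-of-3 property, $\DD$ is a finite poset and $o$ is an element of $\DD$. Functors $\DD\to\MM$ are not required to preserve any weak equivalences.

\begin{defi}
A \emph{weak cone} on $F\colon\DD\to\MM$ is a diagram
\[F\xrightarrow{\sim}F'\longleftarrow\const Y\]
in $\MM^\DD$. We call $F$ \emph{$o$-conical} if it has a weak cone in which $Y\to F'(o)$ is a weak equivalence.
\end{defi}

As in \cite{MO15}, let $\KK(\DD)$ be the poset obtained from $\DD\times\underline1$ by adding an element $\kappa$ that lies below all $(d,1)$ and is comparable to nothing else. A weak cone on $F$ is then an extension of $F$ from $\DD\times0$ to $\KK(\DD)$ that sends every $(d,0)\to(d,1)$ to a weak equivalence.

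If $F\to G$ is a weak equivalence and $G$ is $o$-conical, then so is $F$, by composition. The following definition concerns the other direction.

\begin{defi}
We say that $\MM$ \emph{transports cones over $\DD$} if the following holds for every $o\in\DD$: whenever $F$ is $o$-conical and $F\to G$ is a natural transformation whose component at $o$ is a weak equivalence, $G$ is $o$-conical. We say that $\MM$ \emph{transports cones} if it does so over all finite posets.
\end{defi}

The first three cases of the theorem in the introduction can be treated together.

\begin{defi}
A \emph{weak three-arrow calculus} on $\MM$ consists of two classes $\UU$ and $\VV$ of weak equivalences, both containing the identities, with the following properties.
\begin{itemize}
\item[(T1)] Every weak equivalence is a composite $vu$ with $u\in\UU$ and $v\in\VV$.
\item[(T2)] Let $\EE$ be a finite poset and $X\to Z\xleftarrow{v}X'$ a diagram in $\MM^\EE$, where $v$ has components in $\VV$. Then it can be completed to a commutative square by maps $X\leftarrow P\to X'$ such that $P\to X$ is a weak equivalence.
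\item[(T3)] The dual of (T2) holds for $\UU$.
\end{itemize}
\end{defi}

\begin{example}\label{PMC}
A \emph{partial model category} \cite{BK11b} has the 2-out-of-6 property and classes $\UU,\VV$ of weak equivalences such that pushouts of maps in $\UU$ exist and lie in $\UU$, pullbacks of maps in $\VV$ exist and lie in $\VV$, and (T1) holds functorially. We may add the identities to both classes. Objectwise pullbacks and pushouts then give (T2) and (T3). The functoriality in (T1) is not used.

In a \emph{3-arrow calculus} in the sense of \cite[36.1]{DHKS}, the pushouts and pullbacks are replaced by functorially chosen commutative squares. Applying these objectwise again gives (T2) and (T3).
\end{example}

\begin{lemma}\label{Fractions}
If $\we\MM$ admits a calculus of left or right fractions, then $\MM$ has a weak three-arrow calculus.
\end{lemma}
\begin{proof}
By duality, it suffices to treat left fractions. By \cite[Chapter I]{GZ67}, we then have
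\[\Ho(\MM)(x,y)\cong\colim_{y\xrightarrow{\sim}y'}\MM(x,y'),\]
and this colimit is filtered. Let $\UU=\we\MM$ and let $\VV$ consist of the identities. Only (T3) needs an argument.

Given $H\xleftarrow{u}F\xrightarrow{g}G$ in $\MM^\EE$ with $u$ a weak equivalence, we construct a weak equivalence $s\colon G\to G'$ and a map $h\colon H\to G'$ with $sg=hu$. We treat one element of $\EE$ at a time, smaller elements first. At $d$, we have to choose a weak equivalence $s_d\colon G(d)\to G'(d)$ and morphisms $h_d$ and $G'(e\to d)$ for $e<d$. These are subject to finitely many equations, which express functoriality, naturality and $s_dg_d=h_du_d$. In $\Ho(\MM)$ the equations are solved by
\[G'(d)=G(d),\qquad s_d=\id,\qquad h_d=g_du_d^{-1},\qquad G'(e\to d)=G(e\to d)s_e^{-1}.\]
As the colimit is filtered, these finitely many morphisms and equations are realized in $\MM$ at a single stage $s_d\colon G(d)\to G'(d)$.
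\end{proof}

\begin{prop}\label{ThreeArrow}
If $\MM$ has a weak three-arrow calculus, then it transports cones.
\end{prop}
\begin{proof}
Let $\Phi\colon\KK(\DD)\to\MM$ be a weak cone. We first construct a weak equivalence $\Phi_1\to\Phi$ such that $\Phi_1$ sends every $(d,0)\to(d,1)$ into $\UU$.

Fix $d\in\DD$ and factor $w=\Phi((d,0)\to(d,1))$ as $vu$ by (T1). Put
\[\EE=\{(e,i)\mid e<d,\ i=0,1\}\cup\{\kappa\},\qquad\TT=\EE\cup\{(d,0),(d,1)\},\]
and define $\tau\colon\EE\to\underline1$ by $\tau(e,i)=i$ and $\tau(\kappa)=1$. For $x\in\EE$, we have $x<(d,i)$ if and only if $\tau(x)\leq i$. Regarding $w$ and $u$ as functors $\underline1\to\MM$, we obtain a diagram
\[\Phi|_\EE\longrightarrow w\tau\xleftarrow{(\id,v)}u\tau\]
in $\MM^\EE$. By (T2), it is completed to a commutative square by a weak equivalence $\Psi\to\Phi|_\EE$ and a map $\Psi\to u\tau$. The latter defines a functor $\Phi'$ on $\TT$ that equals $\Psi$ on $\EE$ and sends $(d,0)\to(d,1)$ to $u$. The commutative square gives a weak equivalence $\Phi'\to\Phi|_\TT$.

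The subset $\TT\subset\KK(\DD)$ is downward closed. Hence we can extend $\Phi'$ by letting it agree with $\Phi$ outside $\TT$ and sending $x\to y$, for $x\in\TT$ and $y\notin\TT$, to $\Phi'(x)\to\Phi(x)\to\Phi(y)$. We get a weak equivalence $\Phi'\to\Phi$ on all of $\KK(\DD)$, and $\Phi'$ is a weak cone by 2-out-of-3. This step does not change the arrows $(e,0)\to(e,1)$ with $e\not\leq d$. Performing it for all $d$, larger elements first, therefore produces $\Phi_1$.

Now let $\Phi$ exhibit $F$ as $o$-conical, and let $F\to G$ be a weak equivalence at $o$. Write $\Phi_1$ as $F_1\to H\leftarrow\const Y_1$. By 2-out-of-3, $Y_1\to H(o)$ is a weak equivalence. Applying (T3) to $F_1\to H$ and the composite $F_1\to F\to G$, we get a weak equivalence $G\to G'$ and a map $H\to G'$ that form a commutative square with these. Three sides of this square are weak equivalences at $o$, so $H(o)\to G'(o)$ is one as well. Thus $G\to G'\leftarrow\const Y_1$ exhibits $G$ as $o$-conical.
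\end{proof}

We use fibration categories in the sense of \cite[Section 3]{Mei16}. Such a category has the 2-out-of-6 property, a fibrant terminal object and a subcategory of fibrations that contains the isomorphisms with fibrant target. Pullbacks of (trivial) fibrations along maps between fibrant objects exist and are (trivial) fibrations. Every map with fibrant target factors as a weak equivalence followed by a fibration. Cofibration categories are defined dually.

\begin{prop}\label{Cofibrant}
A cofibration category $\MM$ in which all objects are cofibrant transports cones.
\end{prop}
\begin{proof}
We first note that every map $A\to B$ in $\MM^\DD$ factors as an objectwise cofibration $A\to Z$ followed by a weak equivalence $Z\to B$. To see this, start with $Z=A$ and run through the elements $d\in\DD$, smaller elements first. At $d$, factor $Z(d)\to B(d)$ as a cofibration $Z(d)\to z$ followed by a weak equivalence, and replace $Z(e)$ by the pushout $Z(e)\sqcup_{Z(d)}z$ for all $e\geq d$. This does not affect the elements treated earlier.

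Let $F\xrightarrow{w}F'\leftarrow\const Y$ exhibit $F$ as $o$-conical, and let $F\to G$ be a weak equivalence at $o$. As in Brown's factorization lemma \cite{Bro73}, we factor
\[(w,\id)\colon F\sqcup F'\longrightarrow Z\xrightarrow{\sim}F'\]
in the way just described. Then $F\to Z$ is an objectwise trivial cofibration and $F'\to Z$ is a weak equivalence. Let $G'=G\sqcup_FZ$. The map $G\to G'$ is a weak equivalence, and hence so is $Z(o)\to G'(o)$. The composite $\const Y\to F'\to Z\to G'$ shows that $G$ is $o$-conical.
\end{proof}

For a fibration category $\MM$, we use the following facts from \cite[Sections 1 and 2]{Cis10} and \cite[Chapter 9]{RB}. The category $\MM^\DD$ is a fibration category with the Reedy fibrations. Reedy fibrant diagrams have fibrant limits, and $\lim$ takes trivial Reedy fibrations between them to trivial fibrations.

\begin{prop}\label{FibCat}
Every fibration category transports cones.
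\end{prop}
\begin{proof}
Let $F\to F'\leftarrow\const Y$ and $F\to G$ be as in the last proof. Composing with a weak equivalence, we may assume that $F'$ is Reedy fibrant. Choose a weak equivalence $G\to G'$ with $G'$ Reedy fibrant, and factor $F\to F'\times G'$ as a weak equivalence $F\to H$ followed by a Reedy fibration. Then $H\to F'$ is a trivial Reedy fibration and $H(o)\to G'(o)$ is a weak equivalence.

Factor $Y\to\lim F'$ as a weak equivalence $Y\to Y_1$ followed by a fibration, and put $Y_2=Y_1\times_{\lim F'}\lim H$. The maps $Y_2\to Y_1$, $Y_1\to F'(o)$ and $H(o)\to F'(o)$ are weak equivalences, hence so is $Y_2\to H(o)$. The composite $\const Y_2\to H\to G'$ shows that $G$ is $o$-conical.
\end{proof}

\section{Partial Model Categories are Fibrant}\label{Fibrant}
The aim of this section is to show that transport of cones implies fibrancy. We use the following form of the Main Theorem, which will be proved in Section \ref{Criterion}. In $\xi\Lambda^k[n]$, the letter $o$ always stands for the chain whose only member is $\{0\}$.

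\begin{thm}\label{Main}
For a relative category $\MM$ with the 2-out-of-3 property, the following are equivalent.
\begin{enumerate}
\item $\MM$ is fibrant in the Barwick--Kan model structure.
\item $\MM$ has the 2-out-of-6 property and $E\MM$ is a quasi-category.
\item $\MM$ has the 2-out-of-6 property and every relative functor $\xi\Lambda^k[n]\to\MM$ with $0<k<n$ is $o$-conical.
\end{enumerate}
If these conditions hold, then $\MM$ is saturated and $N_\xi\MM=\Gamma(E\MM)$.
\end{thm}

Fix $0<k<n$ and put $\DD=\xi\Lambda^k[n]$. Let $\MM$ have the 2-out-of-3 property and transport cones over $\DD$, and let $F\colon\DD\to\MM$ be a relative functor. We will connect $F$ to a constant functor by a zigzag along which cones can be transported.

Let $\QQ$ be the set of faces of $\Lambda^k[n]$, i.e.\ of non-empty subsets of $\un$ that omit some $j\neq k$. We order $\QQ$ by \emph{reverse} inclusion and write $\preceq$ for this order. Then $\DD$ is the poset of non-empty chains in $\QQ$, and $A_0$ is the $\preceq$-largest member of a chain $A$. An order-preserving map $f\colon\QQ\to\QQ$ induces an order-preserving map $f_*\colon\DD\to\DD$ with $\phi(f_*A)=\min f(A_0)$.

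The next proof uses a standard device from the theory of finite spaces, namely to change a map of posets one value at a time (see \cite{Bar11}).

\begin{lemma}\label{Step}
Let $f\preceq g$ be order-preserving maps $\QQ\to\QQ$ with $\min f(\{0\})=\min g(\{0\})$.
\begin{itemize}
\item[(i)] If $Ff_*$ is $o$-conical, then so is $Fg_*$.
\item[(ii)] If $\min f(S)=\min g(S)$ for all $S\in\QQ$, then the converse also holds.
\end{itemize}
\end{lemma}
\begin{proof}
List the elements of $\QQ$ so that every initial segment is upward closed. Let $f_i$ agree with $g$ on the first $i$ elements and with $f$ on the others. The maps $f_i$ are order-preserving, and each pair $f_i\preceq f_{i+1}$ inherits the hypotheses on $f\preceq g$. So we may assume that $f$ and $g$ differ in at most one value.

We claim that $h(A)=f(A)\cup g(A)$ is a chain for every $A\in\DD$. Let $S,T\in A$. If $S\preceq T$, then $f(S)\preceq g(T)$. If $T\prec S$, then $f$ and $g$ agree at $S$ or at $T$, and in both cases $g(T)\preceq f(S)$. This proves the claim, and we obtain natural transformations
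\[Ff_*\longrightarrow Fh\longleftarrow Fg_*.\]
The largest member of $h(A)$ is $g(A_0)$. As $F$ is a relative functor, the right arrow is a weak equivalence, and the left arrow is a weak equivalence at every $A$ with $\min f(A_0)=\min g(A_0)$. This includes $A=o$.

If $Ff_*$ is $o$-conical, then so is $Fh$ by transport, and so is $Fg_*$ by composition. In case (ii) both arrows are weak equivalences, and the same argument works in the opposite direction.
\end{proof}

\begin{prop}\label{Horn}
The functor $F$ is $o$-conical.
\end{prop}
\begin{proof}
Consider the maps
\[c(S)=\{0,\dots,k\},\qquad t(S)=(S\cap\{0,\dots,k\})\cup\{k\},\qquad a(S)=S\cup\{k\}.\]
They are order-preserving and take values in $\QQ$; for $c$ and $t$ this uses $k<n$. We have
\[c\preceq t\succeq a\preceq\id.\]
All four maps send $\{0\}$ to a set with minimum $0$, and $\min t(S)=\min a(S)$ for all $S$. The functor $Fc_*$ is constant and hence $o$-conical. By parts (i), (ii) and (i) of Lemma \ref{Step}, in this order, $Ft_*$, $Fa_*$ and $F$ are $o$-conical.
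\end{proof}

\begin{thm}\label{Transport}
Let $\MM$ have the 2-out-of-6 property and transport cones over $\xi\Lambda^k[n]$ for all $0<k<n$. Then every homotopically full subcategory of $\MM$ is fibrant in the Barwick--Kan model structure.
\end{thm}
\begin{proof}
A homotopically full subcategory $\CC$ inherits the 2-out-of-6 property. By Proposition \ref{Horn}, a relative functor $F\colon\xi\Lambda^k[n]\to\CC$ is $o$-conical in $\MM$. Every object of a weak cone witnessing this is weakly equivalent to a value of $F$, and hence lies in $\CC$. So $\CC$ satisfies condition (3) of Theorem \ref{Main}.
\end{proof}

This proves the second theorem of the introduction. Cases (1)--(3) follow from Example \ref{PMC}, Lemma \ref{Fractions} and Proposition \ref{ThreeArrow}, and cases (4) and (5) follow from Propositions \ref{Cofibrant} and \ref{FibCat}.

If all morphisms are weak equivalences, transport of cones is also necessary. This characterizes Thomason fibrancy by an Ore condition.

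\begin{cor}\label{Thomason}
For a category $\CC$, the following are equivalent.
\begin{enumerate}
\item $\CC$ is fibrant in the Thomason model structure.
\item $\widehat{\CC}$ is fibrant in the Barwick--Kan model structure.
\item $\widehat{\CC}$ transports cones over $\xi K$ for every simplicial subset $K$ of a simplex.
\end{enumerate}
\end{cor}
\begin{proof}
If $E\widehat{\CC}=\Ex^2\Nerve\CC$ is a quasi-category, then all its edges are invertible by Lemma \ref{MarkedInvertible} below. It is then a Kan complex by Joyal's theorem \cite[Section 3.5]{Cis19}. So (1) and (2) are equivalent by Theorem \ref{Main}. Theorem \ref{Transport} shows that (3) implies (2).

Assume (1), and let $F\to G$ be a map of functors $\xi K\to\CC$ such that $F$ has a weak cone. Then $G$ is connected to a constant functor by natural transformations. Thus its nerve $\Sd^2K\to\Nerve\CC$ is null-homotopic, and so is the adjoint map $K\to\Ex^2\Nerve\CC$. Choose a proper inclusion $K\subset\Delta[n]$. By the homotopy extension property for maps into a Kan complex, $G$ extends to a functor $\overline G$ on $\xi\un$. Then $G'(A)=\overline G(A\cup\{\un\})$ and $Y=\overline G(\{\un\})$ form a weak cone on $G$.
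\end{proof}

\section{The Fibrancy Criterion}\label{Criterion}
In this section, we prove Theorem \ref{Main}. We call an edge of $E\MM$ \emph{marked} if all four arrows in \eqref{Edge} are weak equivalences. Degenerate edges are marked, and $\iota(f)$ is marked if and only if $f$ is a weak equivalence. The main point is to compare marked and invertible edges.

\begin{lemma}\label{MarkedInvertible}
If $E\MM$ is a quasi-category, then every marked edge is invertible.
\end{lemma}
\begin{proof}
By taking images, an arbitrary map of sets $\theta\colon\underline m\to\un$ induces an order-preserving map $\xi\theta\colon\xi\underline m\to\xi\un$, and this is functorial in $\theta$. A marked edge $e$ is a functor $\xi\underline1\to\we\MM$. Hence $e\circ\xi\theta$ is an $m$-simplex of $E\MM$ for every map of sets $\theta\colon\underline m\to\underline1$. Let $\bar e$ be the edge obtained from the transposition of $\underline1$. The $2$-simplices obtained from $\theta=(0,1,0)$ and $\theta=(1,0,1)$ show that $\bar e$ is inverse to $e$.
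\end{proof}

The vertical edges of an element of $(N_\xi\MM)_{pq}$ are marked. If $E\MM$ is a quasi-category, we therefore have an inclusion $N_\xi\MM\subset\Gamma(E\MM)$, which is the identity on zeroth rows.

\begin{prop}\label{General}
An arbitrary relative category $\MM$ is fibrant if and only if $E\MM$ is a quasi-category and the inclusion $N_\xi\MM\subset\Gamma(E\MM)$ admits a retraction.
\end{prop}
\begin{proof}
The condition is sufficient by Theorem \ref{JT}, since retracts of fibrant objects are fibrant. Conversely, let $N_\xi\MM$ be a complete Segal space. By the same theorem, $E\MM$ is a quasi-category and $\Gamma(E\MM)$ is a complete Segal space. A right Quillen equivalence reflects weak equivalences between fibrant objects, so the inclusion is a trivial cofibration. It has a retraction because its source is fibrant.
\end{proof}

\begin{lemma}\label{Detect}
Let $\MM$ have the 2-out-of-3 property and let $\sigma\colon\xi\check{\un}\to\MM$ be a simplex of $E\MM$. Let $A\leq B$ be chains with $i=\phi(A)<j=\phi(B)$. Then $\sigma(A\to B)$ is a weak equivalence if and only if the edge $i\to j$ of $\sigma$ is marked.
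\end{lemma}
\begin{proof}
Consider the set of pairs $(A',B')$ with $A'\leq B'$, $\phi(A')=i$ and $\phi(B')=j$, ordered componentwise. Two comparable pairs form a square in which the two comparison maps are weak equivalences. By 2-out-of-3, $\sigma$ sends one of the two pairs to a weak equivalence if and only if it sends the other to one.

Put $S=A_0$, $T=B_0$, $I=\{i,j\}$ and $J=\{j\}$. Then $J\subset T\subset S$ and $J\subset I\subset S$. Our set of pairs therefore contains the zigzag
\begin{align*}
(A,B)&\geq(\{S\},\{T,S\})\leq(\{S\},\{J,T,S\})\geq(\{S\},\{J,S\})\\
&\leq(\{I,S\},\{J,I,S\})\geq(\{I\},\{J,I\}).
\end{align*}
The image of the last pair under $\sigma$ is the third arrow in \eqref{Edge} for the edge $i\to j$.
\end{proof}

Let $C_i\in\xi\un$ be the chain of the sets $\{l,\dots,n\}$ with $0\leq l\leq i$. Then $C_0\leq\dots\leq C_n$ and $\phi(C_i)=i$. Applying Lemma \ref{Detect} to these chains for $n=2$, we see that marked edges inherit the 2-out-of-3 property: if two edges of a $2$-simplex are marked, then so is the third.

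\begin{lemma}\label{InvertibleMarked}
Let $\MM$ have the 2-out-of-6 property and let $E\MM$ be a quasi-category. Then every invertible edge is marked.
\end{lemma}
\begin{proof}
Let $e$ be invertible. Choose a $2$-simplex with vertices labelled $0,1,2$ whose edge $12$ is $e$ and whose edge $02$ is degenerate. Choose another one with vertices labelled $1,2,3$ whose edge $12$ is $e$ and whose edge $13$ is degenerate. By filling first the inner horn formed by the edges $01$ and $13$ and then a horn $\Lambda^1[3]$, we extend them to a $3$-simplex $\sigma$.

By Lemma \ref{Detect}, $\sigma(C_0\to C_2)$ and $\sigma(C_1\to C_3)$ are weak equivalences. By 2-out-of-6, so is $\sigma(C_1\to C_2)$. Using Lemma \ref{Detect} again, we conclude that $e$ is marked.
\end{proof}

It remains to translate horn fillers into cones. The map $\rho$ in the next proof is taken from \cite[Lemma 4.2]{MO15}; see also \cite[Section 5]{Mei16}.

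\begin{lemma}\label{Filler}
Let $\MM$ have the 2-out-of-3 property and let $0<k<n$. A relative functor $F\colon\xi\Lambda^k[n]\to\MM$ extends to a relative functor on $\xi\check{\un}$ if and only if it is $o$-conical.
\end{lemma}
\begin{proof}
Put $\DD=\xi\Lambda^k[n]$. If $\overline F$ is an extension, then $F'(A)=\overline F(A\cup\{\un\})$ and $Y=\overline F(\{\un\})$ exhibit $F$ as $o$-conical.

Conversely, let $\Phi\colon\KK(\DD)\to\MM$ be a weak cone $F\to F'\leftarrow\const Y$ such that $Y\to F'(o)$ is a weak equivalence. By 2-out-of-3, $F'$ is a relative functor. If $B\in\DD$ satisfies $\phi(B)=0$, then $B\leq B\cup o\geq o$ are weak equivalences in $\DD$. Hence $Y\to F'(B)$ is a weak equivalence for all such $B$.

For $A\in\xi\un$, let $A^\circ$ be obtained from $A$ by removing $\un$ and $\un\setminus\{k\}$. Define an order-preserving map $\rho\colon\xi\un\to\KK(\DD)$ by
\[\rho(A)=\begin{cases}(A,0)&\text{if }A^\circ=A,\\(A^\circ,1)&\text{if }\emptyset\neq A^\circ\neq A,\\\kappa&\text{if }A^\circ=\emptyset.\end{cases}\]
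Then $\Phi\rho$ extends $F$. To see that it is a relative functor, let $A\leq B$ with $\phi(A)=\phi(B)$. If $A^\circ\neq\emptyset$, then $\phi(A^\circ)=\phi(A)=\phi(B^\circ)$. So $\Phi\rho(A\to B)$ is a weak equivalence because $F$ and $F'$ are relative functors and $F\to F'$ is a weak equivalence. If $A^\circ=\emptyset$, then $\phi(A)=0$ because $k\neq0$. In this case $\Phi\rho(A\to B)$ is either the identity of $Y$ or the map $Y\to F'(B^\circ)$ with $\phi(B^\circ)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Conditions (2) and (3) are equivalent by Lemma \ref{Filler}.

Assume (2). An element of $\Gamma(E\MM)_{pq}$ is a relative functor $\sigma\colon\xi(\check{\up}\times\check{\uq})\to\MM$ whose vertical edges are invertible. By Lemma \ref{InvertibleMarked}, they are marked. Let $A\to B$ be a weak equivalence in $\xi(\check{\up}\times\widehat{\uq})$. If $\phi(A)=\phi(B)$, then $\sigma(A\to B)$ is a weak equivalence by assumption. Otherwise $\phi(A)\to\phi(B)$ is a vertical edge, and we get the same conclusion by applying Lemma \ref{Detect} to the simplex given by the largest member of $B$. Hence $N_\xi\MM=\Gamma(E\MM)$, and (1) follows from Theorem \ref{JT}.

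Assume (1). By Proposition \ref{General}, $E\MM$ is a quasi-category and there is a retraction $r\colon\Gamma(E\MM)\to N_\xi\MM$. It is necessarily the identity on zeroth rows. Let $e$ be an invertible edge of $E\MM$. The square
\[\Delta[1]\times\Delta[1]\xrightarrow{\min}\Delta[1]\xrightarrow{e}E\MM\]
lies in $\Gamma(E\MM)_{11}$. It is degenerate on $\Delta[1]\times0$ and equal to $e$ on $\Delta[1]\times1$. Its image under $r$ has the same two horizontal edges, and has marked vertical edges. Applying 2-out-of-3 for marked edges to the two triangles of this image, we find that first the diagonal and then $e$ is marked.

By Lemma \ref{MarkedInvertible}, $\iota$ induces a functor from $\Ho(\MM)$ to the homotopy category of $E\MM$. If a morphism $f$ of $\MM$ is invertible in $\Ho(\MM)$, then $\iota(f)$ is therefore invertible. As we just saw, it is then marked, so $f$ is a weak equivalence. Thus $\MM$ is saturated and has the 2-out-of-6 property, which gives (2).
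\end{proof}

\begin{remark}
Fibrancy does not imply the 2-out-of-3 property. Let $\MM$ have objects $0$ and $1$ and exactly one morphism between any two objects. Let all morphisms except $1\to0$ be weak equivalences, so that 2-out-of-3 fails. A map from a bisimplicial subset of $\Delta[p,q]$ to $N_\xi\MM$ is a relative functor on a downward closed subposet of $\xi(\check{\up}\times\widehat{\uq})$. It extends by sending all remaining elements to $1$. Hence $N_\xi\MM\to\ast$ is a trivial fibration, and $\MM$ is fibrant.
\end{remark}

\section{Non-Fibrant Relative Categories}\label{Nonfibrant}
In this section, we give the two counterexamples announced in the introduction.

\begin{prop}
There is a cofibration category with six objects that is not fibrant in the Barwick--Kan model structure.
\end{prop}
\begin{proof}
Let $\CC$ be the poset
\[x\longleftarrow a\longrightarrow c\longleftarrow b\longrightarrow y,\]
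and let $\MM$ be obtained from it by adding a least element $0$. As weak equivalences we take the morphisms of $\CC$ and $\id_0$. They have the 2-out-of-6 property. As cofibrations we take the identities and all morphisms between elements of $L=\{0,a,b,c\}$. Then $L$ is the set of cofibrant objects.

Any two elements of $L$ have a join in $\MM$, and it lies in $L$. So pushouts of cofibrations along maps in $L$ exist and are cofibrations. A trivial cofibration that is not an identity has its source in $\CC$, so its pushouts lie in $\CC$ and are again trivial. A morphism with source in $L$ is either a cofibration, or a cofibration followed by one of the weak equivalences $a\to x$ and $b\to y$. Thus $\MM$ is a cofibration category.

The zigzags $x=x\leftarrow a\to c=c$ and $c=c\leftarrow b\to y=y$ are composable edges of $E\MM$. Since $x$ and $y$ are maximal, an edge from $x$ to $y$ would be of the form $x=x\xleftarrow{\sim}z\to y=y$. This forces $z=0$, but $0\to x$ is not a weak equivalence. So $E\MM$ is not a quasi-category.
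\end{proof}

The same argument shows that $\CC$ is not fibrant in the Thomason model structure. But $\CC^{op}$ is, since it is homotopically full in the fibration category $\MM^{op}$. Hence fibrancy is not a self-dual property in either model structure.

Whether $\Nerve\CC$ or $\Ex\Nerve\CC$ is a Kan complex can be decided by finitely many lifting conditions: the first says that $\CC$ is a groupoid, and the second that it has a calculus of left fractions \cite{LTW79,Bek10}. This pattern stops at the second subdivision.

\begin{thm}\label{Unbounded}
For every $r\geq2$ there is a poset $\PP$ such that $\Ex^2\Nerve\PP$ has fillers for all inner horns of dimension at most $r$, but is not a quasi-category.
\end{thm}
\begin{proof}
We call the posets $\xi\Lambda^k[m]$ with $0<k<m\leq r$ the \emph{small horns}. The maximal elements of $\xi\Lambda^1[n]$ are the complete flags in the $(n-1)$-dimensional faces of the horn. For $n\geq2$, no face belongs to all of these flags, so the maximal elements have no common lower bound. Choose $n\geq2$ so large that their number exceeds the cardinality of every small horn, and put $\PP_0=\xi\Lambda^1[n]$.

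We obtain $\PP_{j+1}$ from $\PP_j$ by attaching a weak cone to every order-preserving map $f\colon\DD\to\PP_j$ from a small horn. That is, for each such $f$ we add new elements $\kappa_f$ and $(f,d)$ for $d\in\DD$, whose only relations with other elements are
\[\kappa_f<(f,d),\qquad(f,d)<(f,d')\ \text{ for }d<d',\qquad p<(f,d)\ \text{ for }p\in\PP_j\text{ with }p\leq f(d).\]
Let $\PP$ be the union of the $\PP_j$. Every map from a small horn to $\PP$ lands in some $\PP_j$ and so has a weak cone. By Lemma \ref{Filler} for $\widehat{\PP}$, this gives the required fillers. By the same lemma, it remains to show that the inclusion $\PP_0\to\PP$ has no weak cone.

If $z\in\PP$ lies above some element of $\PP_j$, then there is a largest element $\rho_j(z)$ of $\PP_j$ below $z$. This follows by induction on the stage at which $z$ is added. Indeed, for $z\in\PP_j$ it is clear, the elements $\kappa_f$ are minimal, and an element $(f,d)\notin\PP_j$ lies above the same elements of $\PP_j$ as $f(d)$.

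Suppose that there are $F'\colon\PP_0\to\PP$ and $b\in\PP$ with $\mu\leq F'(\mu)\geq b$ for all $\mu\in\PP_0$. Every element outside $\PP_0$ lies above some $\kappa_f$, so we may assume that $b\in\PP_0$ or $b=\kappa_f$. In the following, $\mu$ runs through the maximal elements of $\PP_0$. Note that $\rho_0(z)=\mu$ whenever $z\geq\mu$.

If $b\in\PP_0$, then $b\leq\rho_0(F'(\mu))=\mu$ for all $\mu$, which is impossible. So let $b=\kappa_f\in\PP_{j+1}\setminus\PP_j$, where $f$ is defined on the small horn $\DD$. The element $\rho_{j+1}(F'(\mu))$ of $\PP_{j+1}$ lies above both $\kappa_f$ and $\mu$. Hence it equals $(f,d_\mu)$ for some $d_\mu\in\DD$. Since $\rho_0(f,d_\mu)=\mu$, the map $\mu\mapsto d_\mu$ is injective. This contradicts the choice of $n$.
\end{proof}

\begin{cor}
Neither fibrancy of categories in the Thomason model structure nor fibrancy of relative categories in the Barwick--Kan model structure can be axiomatized by finitely many first-order sentences. In particular, neither is equivalent to the right lifting property with respect to finitely many functors between finitely presentable (relative) categories.
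\end{cor}
\begin{proof}
Let $\theta_n$ be the first-order sentence about a category $\CC$ which says that $\Ex^2\Nerve\CC$ has fillers for all inner horns of dimension $n$. By Theorem \ref{Main} and Corollary \ref{Thomason}, the Thomason fibrant categories are exactly those satisfying all $\theta_n$. If they were defined by a single sentence, then by the compactness theorem finitely many $\theta_n$ would imply that sentence. This contradicts Theorem \ref{Unbounded}.

A finite axiomatization of Barwick--Kan fibrancy would give one of Thomason fibrancy when applied to $\widehat{\CC}$. Finally, a functor out of a finitely presentable category is a finite tuple of objects and morphisms satisfying finitely many equations. So each lifting property in the statement is a first-order sentence.
\end{proof}

\begin{thebibliography}{DHKS04}

\bibitem[Bar11]{Bar11} J.~A. Barmak, \emph{Algebraic topology of finite topological spaces and applications}, Lecture Notes in Math. 2032, Springer, 2011.

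\bibitem[Bek10]{Bek10} T.~Beke, \emph{Fibrations of simplicial sets}, Appl. Categ. Structures 18 (2010); arXiv:0810.4960.

\bibitem[BK11a]{BK11a} C.~Barwick and D.~M. Kan, \emph{A Thomason-like Quillen equivalence between quasi-categories and relative categories}, arXiv:1101.0772.

\bibitem[BK11b]{BK11b} C.~Barwick and D.~M. Kan, \emph{Partial model categories and their simplicial nerves}, arXiv:1102.2512.

\bibitem[BK12]{BK12} C.~Barwick and D.~M. Kan, \emph{Relative categories: another model for the homotopy theory of homotopy theories}, Indag. Math. 23 (2012), 42--68.

\bibitem[Bro73]{Bro73} K.~S. Brown, \emph{Abstract homotopy theory and generalized sheaf cohomology}, Trans. Amer. Math. Soc. 186 (1973), 419--458.

\bibitem[Cis10]{Cis10} D.-C. Cisinski, \emph{Cat\'egories d\'erivables}, Bull. Soc. Math. France 138 (2010), 317--393.

\bibitem[Cis19]{Cis19} D.-C. Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

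\bibitem[CKL23]{CKL} D.~Carranza, K.~Kapulkin and Z.~Lindsey, \emph{Calculus of fractions for quasicategories}, arXiv:2306.02218.

\bibitem[DHKS04]{DHKS} W.~G. Dwyer, P.~S. Hirschhorn, D.~M. Kan and J.~H. Smith, \emph{Homotopy limit functors on model categories and homotopical categories}, Math. Surveys Monogr. 113, Amer. Math. Soc., 2004.

\bibitem[GZ67]{GZ67} P.~Gabriel and M.~Zisman, \emph{Calculus of fractions and homotopy theory}, Springer, 1967.

\bibitem[JT07]{JT07} A.~Joyal and M.~Tierney, \emph{Quasi-categories vs Segal spaces}, Contemp. Math. 431 (2007), 277--326.

\bibitem[LMG15]{LMG15} Z.~L. Low and A.~Mazel-Gee, \emph{From fractions to complete Segal spaces}, Homology Homotopy Appl. 17 (2015); arXiv:1409.8192.

\bibitem[LTW79]{LTW79} D.~M. Latch, R.~W. Thomason and W.~S. Wilson, \emph{Simplicial sets from categories}, Math. Z. 164 (1979), 195--214.

\bibitem[Mei16]{Mei16} L.~Meier, \emph{Fibration categories are fibrant relative categories}, Algebr. Geom. Topol. 16 (2016); arXiv:1503.02036.

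\bibitem[MO15]{MO15} L.~Meier and V.~Ozornova, \emph{Fibrancy of partial model categories}, Homology Homotopy Appl. 17 (2015); arXiv:1408.2743.

\bibitem[RB06]{RB} A.~R\u{a}dulescu-Banu, \emph{Cofibrations in homotopy theory}, arXiv:math/0610009.

\bibitem[Rez01]{Rez01} C.~Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. 353 (2001), 973--1007.

\bibitem[Tho80]{Tho80} R.~W. Thomason, \emph{Cat as a closed model category}, Cahiers Topologie G\'eom. Diff\'erentielle 21 (1980), 305--324.

\end{thebibliography}
\end{document}
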